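\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{exa}{Example}
\newenvironment{exam}{\begin{exa}\rm}{\end{exa}}
\newcommand{\dd}{\mathrm d}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}

\begin{document}

\title{Trajectory classification of the Chaplygin ball\\ and the Veselova system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify triaxial Chaplygin balls and Veselova systems up to trajectory equivalence. On the whole phase space, and on each nonzero level of the area integral, a ball is never topologically equivalent to a Veselova system, and the topological type determines the parameters up to a common factor. On energy surfaces with zero area integral there are exactly two topological invariants. Each topological class is an arc of Chaplygin balls joining an Euler top to a Veselova system, and no two points of the arc are $C^1$ equivalent. An exact correspondence between the rotations of the two bodies does hold if the Veselova inertia tensor is allowed to depend on a first integral.
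\end{abstract}

\section{Introduction}
This paper compares two integrable nonholonomic systems with an invariant measure. Both are defined on $\mathcal M=\mathbb R^3\times\mathbb S^2$, the variables being the angular velocity $\omega$ and a space-fixed unit vector $\gamma$, written in the body frame. The first is the Chaplygin ball \cite{ch03},
\begin{equation}\label{ball}
\dot M=M\times\omega,\qquad \dot\gamma=\gamma\times\omega,\qquad
M=(\bI+d\bE)\omega-d(\gamma,\omega)\gamma,
\end{equation}
where $d>0$ and $\bE$ is the unit matrix. The second is the generalized Veselova system \cite{ves86,fed89},
\begin{equation}\label{ves}
\bI\dot\omega=\bI\omega\times\omega+\lambda\gamma,\qquad \dot\gamma=\gamma\times\omega,
\end{equation}
where $\lambda$ is chosen to keep $(\omega,\gamma)$ constant. We call $(M,\gamma)$ and $(\omega,\gamma)$ the area integrals of these systems. Throughout,
\[
\bI=\mathrm{diag}(I_1,I_2,I_3),\qquad 0<I_1<I_2<I_3 .
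\]
Triangle inequalities are not imposed, and dynamically symmetric bodies are not considered. Two flows are \emph{topologically} (or $C^1$) \emph{equivalent} if a homeomorphism (or $C^1$ diffeomorphism) maps the oriented trajectories of one onto those of the other.

Tsiganov \cite{ts12} showed that, for suitably related parameters, (\ref{ball}) and (\ref{ves}) have the same Poisson bracket and the same invariant tori, and concluded that they are trajectory equivalent. Bolsinov, Borisov and Mamaev \cite{bbm15} reduced this bracket globally to that of $e^*(3)$. Referring to \cite{fed89}, they also noted that the two flows are transverse on the common tori. This leaves open whether another map, or another choice of parameters, gives an equivalence. We prove the following.
\begin{enumerate}
\item On $\mathcal M$, and on nonzero levels of the area integral, there is no topological equivalence between a ball and a Veselova system. Two systems of the same kind are equivalent only if their parameters are proportional (Proposition \ref{p-rigid}).
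\item On energy surfaces with zero area integral, every ball is topologically equivalent to a Veselova system, but is $C^1$ equivalent to none. We give the complete topological and $C^1$ classifications (Propositions \ref{p-top} and \ref{p-smooth}).
\item Every rotation of the ball with non-vertical $M$ is, up to a change of time, a rotation of a Veselova body whose inertia tensor depends on the integrals (Proposition \ref{p-red}).
\end{enumerate}

The closest results of this kind concern Hamiltonian systems. Bolsinov and Fomenko \cite{bf94,bf04} proved that the Euler top and the geodesic flow on an ellipsoid are topologically equivalent, and Bolsinov and Dullin \cite{bd97} showed that the equivalence cannot be made smooth. The use of limiting rotation numbers and of multipliers as invariants comes from these works. Their two systems are the endpoints of the arcs found below. For the ball, the Liouville foliation is studied in \cite{dui04,zh17}, and a reduction to the Clebsch system is given in \cite{bm05}. The Chaplygin case classified in \cite{fn15} is a different problem, that of a body in a fluid.

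\subsection{A family of flows on the rotation group}
For $0\le d\le\infty$ put
\[
\delta=\frac d{1+d}\in[0,1],\qquad j(v)=(1-\delta)v+\delta,\qquad \bJ=j(\bI).
\]
Thus $\bJ$ is proportional to $\bI+d\bE$, and $\bJ=\bE$ at $d=\infty$. Identify $SO(3)$ with the set of orthonormal frames $z=(x,y,n)$, $n=x\times y$. Let $Z(\bI,d)$ be the flow
\begin{equation}\label{Z}
\dot x=x\times\omega,\qquad \dot y=y\times\omega,\qquad \dot n=n\times\omega,\qquad \omega=\bJ n\times\bI x .
\end{equation}
We have $(\omega,y)=(n,\bJ n)(x,\bI x)-(1-\delta)(x,\bI n)^2>0$. So $\omega$ is determined up to a positive factor by
\begin{equation}\label{ray}
(\bI\omega,x)=0,\qquad(\bJ\omega,n)=0,\qquad(\omega,y)>0 .
\end{equation}
Multiplying $(\bI,d)$ by a positive constant does not change the trajectories.

Let $L=L(x)$ be the inverse of the compression of $\bI^{-1}$ to the plane $x^\perp$, and let $u=\dot x\times x$ be the projection of $\omega$ to this plane. The two equations in (\ref{ray}) say that
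\[
\bI\omega=Lu,\qquad j(L)u\parallel y .
\]
Since $L$ is positive, the numbers $(\omega,y)$, $(\bI\omega,y)$, $(\bJ\omega,y)$ have a common sign for any solution of these equations. Also, the frame is determined by $x$ and the direction of $\dot x$. We shall use the function
\begin{equation}\label{c}
c=\frac{(\bI\omega,y)}{(\omega,y)}=\frac{(j(L)Lu,u)}{(j(L)u,u)}\in[I_1,I_3].
\end{equation}

\begin{exam}\label{e-ball}
In (\ref{ball}) let $(M,\gamma)=0$ and fix the energy $(M,\omega)>0$. The frame with $x=\gamma$, $y=M/|M|$ satisfies (\ref{ray}), so this energy surface carries the trajectories of $Z(\bI,d)$. At $d=0$ we get the Euler top. Since $c=(M,M)/(M,\omega)-d$, the function $c$ is a first integral of $Z(\bI,d)$ for finite $d$, and by continuity for $d=\infty$.
\end{exam}

\begin{exam}\label{e-ves}
In (\ref{ves}) let $(\omega,\gamma)=0$ and fix $(\bI\omega,\omega)>0$. The vector $P=\bI\omega-(\bI\omega,\gamma)\gamma$ obeys $\dot P=P\times\omega$. The frame with $n=\gamma$, $y=P/|P|$ satisfies (\ref{ray}) with $\bJ=\bE$, so we get $Z(\bI,\infty)$.

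For this flow the point $q=\bI^{-1}n/\sqrt{(n,\bI^{-1}n)}$ lies on the ellipsoid $(q,\bI q)=1$, with normal $n$. By (\ref{Z}), $\dot q\parallel x$ and $\dot x\parallel n$. Hence $Z(\bI,\infty)$ also has the trajectories of the geodesic flow on this ellipsoid, a relation known from \cite{fj04}.
\end{exam}

\section{Integrable motion on the sphere}
We first recall Chaplygin's separation of variables \cite{ch03} in a form valid for all $d$. Let $v_1\le v_2$ be the eigenvalues of $L$. Their inverses are elliptic coordinates on $\mathbb S^2$. The map $x\mapsto(v_1,v_2)$ is a homeomorphism of each closed octant onto $[I_1,I_2]\times[I_2,I_3]$, and $x_k=0$ exactly when one of the $v_a$ equals $I_k$. By (\ref{c}), $v_1\le c\le v_2$.

For $v_1\ne v_2$ let $f_a$ be unit eigenvectors of $L$, and put
\[
\beta_a=(\bI^{-1}f_a,x),\quad u_a=(u,f_a),\quad h=(j(L)u,u),\quad \Pi(v)=\prod_{k=1}^3(v-I_k).
\]
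Then $\dd v_a=2v_a^2\beta_a(f_a,\dd x)$ and $(f_1,\dot x)^2=u_2^2$. Moreover
\[
\det(\bI^{-1}-v_1^{-1}\bE)=\beta_1^2(v_1^{-1}-v_2^{-1}),\qquad
j(v_2)u_2^2=h\,\frac{c-v_1}{v_2-v_1}.
\]
The same relations hold with the indices exchanged. Together they give
\begin{equation}\label{sep}
\Bigl(\frac{\dd v_a}{\dd s}\Bigr)^2=v_aj(v_a)(c-v_a)\Pi(v_a),\qquad
\Bigl(\frac{\dd s}{\dd t}\Bigr)^2=\frac{4hv_1v_2}{(v_2-v_1)^2j(v_1)j(v_2)\det\bI}.
\end{equation}

At a critical point of the Rayleigh quotient (\ref{c}), $u$ is an eigenvector of $L$, so $Ly=cy$. At any point with $Ly=cy$ we have $\dd c=2c^2(\bI^{-1}y,x)(y,\dd x)$. Therefore the critical set of $c$ consists of the six closed trajectories
\[
\Gamma_k^\pm=\{y=\pm e_k\},\qquad c=I_k,
\]
where $e_k$ are the principal axes. The minimum on $\Gamma_1^\pm$ is transversally nondegenerate. Indeed, $c-I_1=(v_1-I_1)+(v_2-v_1)j(v_2)u_2^2/h$, and $v_1-I_1$ is a positive multiple of $x_1^2$. The same holds for the maximum on $\Gamma_3^\pm$.

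Put
\[
w(v)=\frac1{\sqrt{vj(v)}},\qquad \eta_c=\frac{w(v)\,\dd v}{\sqrt{(c-v)\Pi(v)}},
\]
\[
T_1(c)=\int_{I_1}^{\min(c,I_2)}\eta_c,\qquad T_2(c)=\int_{\max(c,I_2)}^{I_3}\eta_c .
\]
On a regular level of $c$ the variables
\begin{equation}\label{s12}
s_1=\int_{I_1}^{v_1}\eta_c\in[0,T_1],\qquad s_2=\int_{v_2}^{I_3}\eta_c\in[0,T_2]
\end{equation}
move with unit speed in the time $s$ and are reflected at the ends of their intervals. They cannot stop at an end: the second order equations obtained by differentiating (\ref{sep}) hold on a dense set, hence wherever $v_1\neq v_2$. In components, (\ref{Z}) reads
\begin{equation}\label{comp}
\begin{aligned}
\dot x_k&=(x,\bI x)\,j(I_k)\,n_k-(x,\bJ n)\,I_kx_k,\\
\dot n_k&=(n,\bI x)\,j(I_k)\,n_k-(n,\bJ n)\,I_kx_k .
\end{aligned}
\end{equation}
So outside $\Gamma_k^\pm$ the coordinate $x_k$ changes sign at each of its zeros. Unfolding the reflections, we see that a regular level consists of two tori with a linear flow of periods $4T_1$ and $4T_2$. Each torus projects onto the band $v_1\le c\le v_2$ of the sphere. As in \cite{koz85}, the rotation number is the ratio of periods
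\[
\rho(c)=T_2(c)/T_1(c).
\]

For $k=1,2,3$ let $i<l$ be the two other indices, and set $\Delta_k=(I_k-I_i)(I_k-I_l)$. Define
\begin{equation}\label{tau}
\tau_k=\int_{I_i}^{I_l}\Bigl(\frac{w(v)}{w(I_k)}-1\Bigr)\varpi_k,\qquad
\varpi_k=\frac{\sqrt{|\Delta_k|}\ \dd v}{\pi(I_k-v)\sqrt{(v-I_i)(I_l-v)}} .
\end{equation}
The singularity at $v=I_k$ is removable, and $\tau_k>0$ because $w$ decreases. Note that $-\varpi_1$ and $\varpi_3$ are probability measures. For the Euler top $w=1/v$, and we obtain the values
\begin{equation}\label{euler}
\tau_k^E(\bI)=\sqrt{\frac{|\Delta_k|}{I_iI_l}},\qquad
(\tau_1^E)^{-2}-(\tau_2^E)^{-2}+(\tau_3^E)^{-2}=1 .
\end{equation}

\begin{prop}\label{p-rho}
The function $T_0=T_1-T_2$ extends to a positive continuous function on $[I_1,I_3]$. The function $\rho$ increases strictly from $1-\tau_1$ to $1$ on $(I_1,I_2)$, and decreases strictly from $1$ to $(1+\tau_3)^{-1}$ on $(I_2,I_3)$.
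\end{prop}
Proof: We can write $w(v)=\int(v+q)^{-1}\dd m(q)$ with a positive measure $m$ on $[0,\infty)$. Up to a constant, $m$ is the point mass at zero for $d=0$, it is $\dd q/\sqrt{q(d-q)}$ on $(0,d)$ for $0<d<\infty$, and it is $\dd q/\sqrt q$ for $d=\infty$. Apply the Cauchy formula at $v=-q$ to $((v-c)\Pi(v))^{-1/2}$, which is holomorphic outside the two intervals of integration. Integrating the result against $m$ gives
\[
T_0(c)=\pi\int\frac{\dd m(q)}{\sqrt{(q+c)(q+I_1)(q+I_2)(q+I_3)}} .
\]
This proves the first assertion.

On $(I_1,I_2)$ the function $T_0$ decreases and $T_2$ increases, so $1/\rho=1+T_0/T_2$ decreases strictly. On $(I_2,I_3)$ the function $\sqrt c\,T_0$ is nondecreasing and $\sqrt c\,T_1$ decreases strictly, so $\rho=1-T_0/T_1$ decreases strictly. As $c\to I_2$ we have $T_1\to\infty$ and $\rho\to1$. As $c\to I_1$ we have $T_1\to\pi w(I_1)/\sqrt{\Delta_1}$, whence
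\[
\rho\to-\int_{I_2}^{I_3}\frac{w(v)}{w(I_1)}\,\varpi_1=1-\tau_1 .
\]
In the same way $1/\rho\to1+\tau_3$ as $c\to I_3$. $\square$

\begin{prop}\label{p-mult}
The only hyperbolic closed trajectories of $Z(\bI,d)$ are $\Gamma_2^\pm$. Their multipliers are $\exp(\pm2\pi\tau_2)$.
\end{prop}
Proof: The return map of $\Gamma_3^\pm$ preserves a function with a nondegenerate extremum. Its derivative is therefore conjugate to a rotation, whose rotation number is the limit of those on the invariant circles. By Proposition \ref{p-rho} the multipliers are $\exp(\pm2\pi\mathrm i\tau_3)$. Similarly, those of $\Gamma_1^\pm$ have modulus one. A closed trajectory with $\dd c\ne0$ has a multiplier equal to $1$.

Now fix $I_i<I_l$ and $d$, and let $I_k$ range over $(0,\infty)$. The motion along $y=\pm e_k$ does not depend on $I_k$. The normal variational equations are (\ref{comp}), with the scalar products taken along this motion. So the trace and the determinant of the monodromy are analytic in $I_k$. Write $\tau_k=\sqrt{|\Delta_k|}\,F$, where $F$ is analytic in $I_k>0$ by (\ref{tau}). For $I_k>I_l$ the determinant is $1$ and the trace is $2\cos(2\pi\sqrt{\Delta_k}\,F)$. By analyticity this holds for all $I_k>0$. For the middle axis $\Delta_k<0$, and the trace equals $2\cosh2\pi\tau_2$. $\square$

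\subsection{Topological invariants}
We need invariants of families of flows. Let $U$ be a point, an open interval or an open half-plane. By a \emph{family} we mean a flow on $SO(3)\times U$ whose oriented trajectories on each fibre are those of some $Z(\bI,d)$, with parameters continuous on $U$. A closed trajectory is \emph{stable} if it has arbitrarily small invariant neighbourhoods. Equilibria are not counted as closed trajectories.

\begin{prop}\label{p-inv}
The stable closed trajectories of a family fill the four sets $\Gamma_1^\pm\times U$ and $\Gamma_3^\pm\times U$. The function
\[
\theta=1-\tau_1\ \text{ on }\ \Gamma_1^\pm\times U,\qquad \theta=1+\tau_3\ \text{ on }\ \Gamma_3^\pm\times U
\]
is preserved by every topological equivalence of families.
\end{prop}
Proof: Each listed trajectory is an isolated compact component of a joint level of $c$ and of the projection to $U$, so it is stable. Near any point with $I_1<c<I_3$ there are points with irrational $\rho$, by Proposition \ref{p-rho}. Their trajectories project densely into bands whose areas are bounded below. Hence no other closed trajectory is stable. An equivalence must therefore map the four sets onto the four sets.

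Let $\Gamma$ be one of them. The map $z\mapsto y$ is a circle bundle, trivial over the punctured sphere. So the first homology group of the complement of $\Gamma$ is $\mathbb Z$, and all oriented trajectories in the other three sets represent the same generator. Let $\ell_\Gamma(\Lambda)\in\mathbb Z$ be the class of a loop $\Lambda$ with respect to this generator. These integers are preserved by equivalences.

To compute them put $\zeta=n+\mathrm ix$. Along an oriented fibre of the bundle, $\zeta$ is multiplied by a phase that makes one positive turn. We have
\[
|\zeta_1\pm\mathrm i\zeta_2|=1\mp y_3,\qquad(\zeta_1+\mathrm i\zeta_2)(\zeta_1-\mathrm i\zeta_2)=-\zeta_3^2,
\]
and the cyclic permutations of these identities. Hence the winding number of $\zeta_k$ along a loop is the mean of the two numbers $\ell_\Gamma$ with $\Gamma=\Gamma_k^\pm\times U$. By (\ref{comp}), $\zeta_k$ crosses the real axis only counterclockwise along a trajectory. On a regular torus, $\zeta_1$ and $\zeta_3$ thus make one turn in the times $4T_1$ and $4T_2$ respectively.

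Take a point outside $\Gamma$ and close to a trajectory in $\Gamma$. It is recurrent, so longer and longer arcs of its trajectory can be closed by short paths to loops $\Lambda_m$. These loops lie in a tubular neighbourhood of $\Gamma$. Therefore $\ell_{\Gamma'}(\Lambda_m)$ is the same for the three other sets $\Gamma'$, and
\[
\lim_{m\to\infty}\frac{\ell_\Gamma(\Lambda_m)+\ell_{\Gamma'}(\Lambda_m)}{2\,\ell_{\Gamma'}(\Lambda_m)}=
\begin{cases}\rho,&\Gamma=\Gamma_1^\pm\times U,\\ 1/\rho,&\Gamma=\Gamma_3^\pm\times U.\end{cases}
\]
The left side is preserved by equivalences. The right side tends to $\theta$ as the point tends to $\Gamma$. $\square$

Since $1-\tau_1<1<1+\tau_3$, an equivalence cannot exchange the indices $1$ and $3$.

\subsection{Dependence on the parameters}
Let $\phi$ be a polynomial of degree at most two, and let $D_\phi=\sum_k\phi(I_k)\,\partial/\partial I_k$, with $d$ fixed. Every variation of $\bI$ has this form. The flow of $\phi(v)\partial_v$ consists of M\"obius maps, and $\varpi_k$ is unchanged when such a map is applied simultaneously to $v,I_1,I_2,I_3$. Making this substitution in (\ref{tau}) and differentiating, we get
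\begin{equation}\label{var}
D_\phi\tau_k=\int_{I_i}^{I_l}\frac{w(v)}{w(I_k)}\bigl(r(v)-r(I_k)\bigr)\varpi_k,\qquad
r=\frac{\phi\, w'}{w}=-\frac{\phi(v)}{2v}-\frac{\phi(v)}{2(v+d)} .
\end{equation}
At $d=\infty$ the terms containing $v+d$ are omitted.

\begin{prop}\label{p-par}
Normalize $I_2=1$.
\begin{enumerate}
\item For each $d\in[0,\infty]$ the map $(I_1,I_3)\mapsto(\tau_1,\tau_3)$ is a diffeomorphism of $(0,1)\times(1,\infty)$ onto $(0,1)\times(0,\infty)$. Thus each level of $(\tau_1,\tau_3)$ in the space of parameters is an arc parametrized by $d\in[0,\infty]$.
\item Along each of these arcs $\tau_2$ is a strictly decreasing function of $d$.
\end{enumerate}
\end{prop}
Proof: 1. Suppose that $\phi\not\equiv0$, $\phi(I_2)=0$ and $D_\phi\tau_1=D_\phi\tau_3=0$. By (\ref{var}) and the mean value theorem,
\begin{equation}\label{mean}
r(I_3)=r(q_1),\qquad r(I_1)=r(q_2),\qquad I_1<q_1<I_2<q_2<I_3 .
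\end{equation}
If $\phi(v)/(v-I_2)$ had no zero in $[I_1,I_3]$, then $r(I_1)$ and $r(q_2)$ would have opposite signs. So $\phi$ is quadratic with both roots positive, and
\[
r''=-\frac{\phi(0)}{v^3}-\frac{\phi(-d)}{(v+d)^3}
\]
does not vanish on $[I_1,I_3]$. But a strictly convex or concave function cannot take both of its boundary values at interior points. This contradicts (\ref{mean}), so the Jacobian $\mathcal D_2=\partial(\tau_1,\tau_3)/\partial(I_1,I_3)$ never vanishes. Evaluating it by (\ref{euler}) at $d=0$, $I_1=1/2$, $I_3=2$ shows that $\mathcal D_2<0$ everywhere.

For $v\ge q>0$ we have $q/v\le w(v)/w(q)\le\sqrt{q/v}$. Hence
\[
1-\sqrt{I_1}\le\tau_1\le\tau_1^E\le\sqrt{1-I_1},\qquad \sqrt{I_3}-1\le\tau_3\le\tau_3^E .
\]
If $(\tau_1,\tau_3)$ stays in a compact set, the first chain keeps $I_1$ away from $0$ and $1$. The second then keeps $I_3$ away from $1$ and $\infty$. So the map is a proper local diffeomorphism into a simply connected domain, and therefore a diffeomorphism onto it. It depends smoothly on $\delta\in[0,1]$, which gives the arcs.

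2. Let $0<d<\infty$, and drop the normalization for the moment. Denote by $\langle\cdot\rangle_k$ the average over $[I_i,I_l]$ with weight $w(v)/\sqrt{(v-I_i)(I_l-v)}$, and put
\[
X_k=I_iI_l\Bigl\langle\frac1v\Bigr\rangle_k,\qquad Y_k=(I_i+d)(I_l+d)\Bigl\langle\frac1{v+d}\Bigr\rangle_k .
\]
For $\phi=\phi_0+\phi_1v+\phi_2v^2$, formula (\ref{var}) becomes
\[
D_\phi\tau_k=C_k\Bigl(\phi_2-\frac{\phi(0)\,X_k}{2\det\bI}-\frac{\phi(-d)\,Y_k}{2\det(\bI+d\bE)}\Bigr),\qquad C_k>0 .
\]
The map from $(\phi_0,\phi_1,\phi_2)$ to $(\phi(I_1),\phi(I_2),\phi(I_3))$ has positive determinant, while the map to $(\phi_2,\phi(0),\phi(-d))$ has determinant $-d$. So the Jacobian $\mathcal D_3=\partial(\tau_1,\tau_2,\tau_3)/\partial(I_1,I_2,I_3)$ has the sign opposite to that of the determinant with rows $(1,X_k,Y_k)$.

In $X_k$ and $Y_k$ make the respective substitutions
\[
\frac1v=\frac{\cos^2\varphi}{I_i}+\frac{\sin^2\varphi}{I_l},\qquad
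\frac1{v+d}=\frac{\sin^2\varphi}{I_i+d}+\frac{\cos^2\varphi}{I_l+d},\qquad 0\le\varphi\le\frac\pi2 .
\]
In both cases the weight becomes proportional to
\[
\frac{\dd\varphi}{\sqrt{\cos^2\varphi+t_k\sin^2\varphi}},\qquad t_k=\frac{1+d/I_l}{1+d/I_i}<1 .
\]
Let $\frac12+S(t_k)$ be the average of $\sin^2\varphi$ with this weight. Then
\[
X_k=\frac{I_i+I_l}2-(I_l-I_i)S(t_k),\qquad X_k+Y_k=I_i+I_l+d,
\]
and the determinant with rows $(1,X_k,Y_k)$ equals
\begin{equation}\label{det}
(I_3-I_1)^2S(t_2)-(I_3-I_2)^2S(t_1)-(I_2-I_1)^2S(t_3).
\end{equation}
We have $S(1)=0$. Further, $-2S'(t)$ is the covariance of the increasing functions $\sin^2\varphi$ and $\sin^2\varphi/(\cos^2\varphi+t\sin^2\varphi)$, so $S'<0$. Since $t_2=t_1t_3$, the number $S(t_2)$ exceeds the positive numbers $S(t_1)$ and $S(t_3)$. Thus (\ref{det}) is positive and $\mathcal D_3<0$.

With $d,\tau_1,\tau_3$ fixed we now have $\dd\tau_2/\dd I_2=\mathcal D_3/\mathcal D_2>0$. Restoring the normalization replaces $d$ by $d/I_2$ and leaves the $\tau_k$ unchanged. So $\tau_2$ decreases strictly along the open arc, and by continuity along the closed one. $\square$

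\section{Chaplygin ball with zero area integral}
By Examples \ref{e-ball} and \ref{e-ves}, the next two propositions cover the ball, the Euler top and the Veselova system with zero area integral at once. A tilde marks the objects belonging to a second flow.

\begin{prop}\label{p-top}
The flows $Z(\bI,d)$ and $Z(\tilde\bI,\tilde d)$, where $d,\tilde d\in[0,\infty]$, are topologically equivalent if and only if $\tau_1=\tilde\tau_1$ and $\tau_3=\tilde\tau_3$.
\end{prop}
Proof: Necessity follows from Proposition \ref{p-inv}. For sufficiency we first match the projections of trajectories to the sphere, and then lift this correspondence to $SO(3)$.

By Proposition \ref{p-rho} there is an increasing homeomorphism $c\mapsto\tilde c$ which sends $I_k$ to $\tilde I_k$ and satisfies $\tilde\rho(\tilde c)=\rho(c)$. Then
\[
\tilde T_1/T_1=\tilde T_2/T_2=\tilde T_0/T_0=:K(c).
\]
The last expression shows that $K$ is positive and continuous on all of $[I_1,I_3]$, including the singular value $I_2$.

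Let $W=\{(x,c):v_1(x)\le c\le v_2(x)\}$, and let $\mathrm{pr}:SO(3)\to W$ be the natural map. Define $\Psi:W\to\tilde W$ in the variables (\ref{s12}) by
\[
\tilde s_a=K(c)\,s_a,\qquad \mathrm{sign}\,\tilde x_k=\mathrm{sign}\,x_k .
\]
At $c=I_1$ the equation for $s_1$ is replaced by $\tilde v_1=\tilde I_1$, and at $c=I_3$ the equation for $s_2$ by $\tilde v_2=\tilde I_3$.

For $c>I_1$ the function $s_1(v_1,c)$ is continuous with values in $[0,\infty]$. It is infinite only at $v_1=c=I_2$, where continuity follows from Fatou's lemma. For each $c$ it increases strictly from $0$ to $T_1(c)$. By compactness, $(v_1,c)\mapsto(\tilde v_1,\tilde c)$ is a homeomorphism for $c>I_1$. It is also continuous at $c=I_1$, because $\tilde I_1\le\tilde v_1\le\tilde c$. The same applies to $v_2$. The conditions $v_a=I_k$ are preserved, so the maps of the eight octants fit together, and $\Psi$ is a homeomorphism.

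Let $G$ be the set of pairs $(z,\tilde z)$ on regular levels such that $\Psi(\mathrm{pr}\,z(t))$ is an increasing reparametrization of $\mathrm{pr}\,\tilde z(t)$, with the same origin of time. Every regular $z$, and every regular $\tilde z$, occurs in such a pair. Indeed, $\Psi$ acts on the rectangles (\ref{s12}) by a homothety, the reflections and sign changes follow the same rules in both flows, and all four sign choices for $(\dot s_1,\dot s_2)$ occur over an interior point of the rectangle. So the closure $\overline G$ projects onto both factors.

Since $\dot x\ne0$ on the compact manifold $SO(3)$, there are $t_0,\epsilon_0>0$ such that for both flows
\begin{equation}\label{speed}
|x(t)-x(0)|\ge\epsilon_0t,\qquad0\le t\le t_0 .
\end{equation}
By uniform continuity, choose $t_1\in(0,t_0]$ so that the spherical component of $\Psi(\mathrm{pr}\,z(t))$ moves by less than $\epsilon_0t_0$ for $0\le t\le t_1$ and all $z$. Then every pair in $G$ has the following property, and by compactness so does every pair in $\overline G$:
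\begin{equation}\label{arc}
\text{for each }t\in[0,t_1]\text{ there is }\tilde t\in[0,t_0]\text{ with }\bigl(z(t),\tilde z(\tilde t\,)\bigr)\in\overline G .
\end{equation}
On $\overline G$ we have $\Psi(\mathrm{pr}\,z)=\mathrm{pr}\,\tilde z$. By (\ref{speed}) and the injectivity of $\Psi$, we get $\tilde t>0$ for $t>0$, and $\tilde t\to0$ as $t\to0$. So the direction of the velocity of $\tilde x$ at time zero is the limit of the secant directions of the curve $\Psi(\mathrm{pr}\,z(t))$.

Thus $z$ determines $\tilde x$ and its direction of motion, and hence determines $\tilde z$. By symmetry $\tilde z$ determines $z$. The compact set $\overline G$ is therefore the graph of a homeomorphism. By (\ref{arc}) and its counterpart for the inverse map, it sends oriented trajectories onto oriented trajectories. $\square$

\begin{prop}\label{p-smooth}
For each $d\in[0,\infty]$, every topological class of the flows $Z$ contains exactly one flow with this $d$ and with $I_2=1$. Two flows $Z(\bI,d)$ and $Z(\tilde\bI,\tilde d)$ are $C^1$ equivalent if and only if $(\tilde\bI,\tilde d)$ is a positive multiple of $(\bI,d)$. Moreover,
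\begin{equation}\label{ineq}
\frac1{\tau_1^2}-\frac1{\tau_2^2}+\frac1{\tau_3^2}\le1,
\end{equation}
with equality only for $d=0$.
\end{prop}
Proof: The first assertion follows from Propositions \ref{p-par} and \ref{p-top}. A $C^1$ equivalence preserves $\tau_1$ and $\tau_3$. It also conjugates return maps by $C^1$ diffeomorphisms, so it preserves $\tau_2$ by Proposition \ref{p-mult}. By Proposition \ref{p-par} these three numbers determine the normalized parameters. The converse is clear. Finally, (\ref{ineq}) is an equality at $d=0$ by (\ref{euler}), and $\tau_2$ decreases strictly along each arc. $\square$

In particular, at zero area integral every ball is topologically equivalent to an Euler top, to a Veselova system and to the geodesic flow of an ellipsoid. It is $C^1$ equivalent to no system of these three kinds. At $d=\infty$, inequality (\ref{ineq}) gives the non-smoothness result of \cite{bd97} for every triaxial ellipsoid and every triaxial Euler top.

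\section{Generalized Veselova system}
For arbitrary area integrals we use the transformation of Chaplygin \cite{ch03}. Fedorov \cite{fed89} applied it to (\ref{ves}), and its geometry is discussed in \cite{dui04,bkm12}. We need a global version which treats both systems together. Put
\[
\bB=\bI+d\bE,\quad\varepsilon=1/d\quad\text{for (\ref{ball})},\qquad\qquad
\bB=\bI,\quad\varepsilon=0\quad\text{for (\ref{ves})},
\]
and let $\bA=\bB^{-1}$, $\xi=\bB\omega$, $\sigma=(\xi,\gamma)$, $P=\xi-\sigma\gamma$. In both systems $\dot\xi=\xi\times\omega+\dot\sigma\gamma$. Hence $\dot P=P\times\omega$, and there are first integrals
\[
|P|,\qquad b=(\omega,\gamma)-\varepsilon\sigma,\qquad H=(\xi,\bA\xi)-\varepsilon\sigma^2-2b\sigma .
\]
Here $b$ is a constant multiple of the area integral. Let $\Sigma=\{P=0\}$.

Outside $\Sigma$ the vectors $\gamma$ and $P/|P|$ form an orthonormal basis of a plane fixed in space. The projection of $\omega=\bA\xi$ to this plane is $\mathbf C\xi$, where
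\[
\mathbf C=\begin{pmatrix}\varepsilon&b/|P|\\ b/|P|&H/|P|^2\end{pmatrix}
\]
is constant along the motion. For the ball let $\mu\ge\varepsilon$ be the larger eigenvalue of $\mathbf C$. For the Veselova system let $\mu\le0$ be the smaller one. In both cases $\bA-\mu\bE$ is definite. Put $\kappa=-1/\mu$, with $\kappa=\infty$ at $\mu=0$, so that
\begin{equation}\label{kappa}
\kappa\in[-d,0)\quad\text{for (\ref{ball})},\qquad\qquad\kappa\in(0,\infty]\quad\text{for (\ref{ves})}.
\end{equation}

\begin{prop}\label{p-red}
For each of the two systems there is an analytic diffeomorphism
\[
\mathcal M\setminus\Sigma\to SO(3)\times\mathbb R\times\mathbb R_+,\qquad(\omega,\gamma)\mapsto(z,p,|P|),
\]
where $z$ is a frame fixed in space and $p$ is a first integral with $p^2=|\mu-\varepsilon|$. The frame follows the oriented trajectories of
\[
Z(\bB+\kappa\bE,-\kappa)\quad\text{for the ball},\qquad Z(\bB,\kappa)\quad\text{for the Veselova system}.
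\]
Consequently, a ball with non-vertical $M$ performs the same rotation as a generalized Veselova body with inertia tensor $\bI+(d+\kappa)\bE$, up to a change of time and a fixed rotation of space.
\end{prop}
Proof: Let $x,y$ be orthonormal eigenvectors of $\mathbf C$ with eigenvalues $\mu,\nu$, and let $n=x\times y$. Then
\begin{equation}\label{frame}
(\xi,n)=0,\qquad\bigl((\bA-\mu\bE)\xi,x\bigr)=0 .
\end{equation}
By definiteness $\xi$ is not parallel to $x$, so we can require $(\xi,y)>0$. Equations (\ref{frame}) read $(\bB\omega,n)=0$ and $((\bB+\kappa\bE)\omega,x)=0$, the latter meaning $(\omega,x)=0$ at $\kappa=\infty$. These are the conditions (\ref{ray}) for the stated flows, if we take $z=(x,y,n)$ for the ball and $z=(n,y,-x)$ for the Veselova system.

By (\ref{c}), the eigenvalue $\nu=(\omega,y)/(\bB\omega,y)$ lies between the extreme eigenvalues of $\bA$. So $\nu\ne\mu$ and $\nu\ne\varepsilon$. Write $\gamma=x\cos\alpha+y\sin\alpha$. Then $\varepsilon=\mu\cos^2\alpha+\nu\sin^2\alpha$, so $\cos\alpha\ne0$. We fix the sign of $x$ by $\cos\alpha>0$ and put $p=\sqrt{|\mu-\nu|}\,\sin\alpha$. This defines an analytic map with $p^2=|\mu-\varepsilon|$.

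To invert it, note that $p$ determines $\mu$. Then $z$ determines the ray of $\xi$ by (\ref{frame}), and hence $\nu$. Since $p^2<|\mu-\nu|$, we recover $\alpha$ and $\gamma$. The operator $\mu\,x\otimes x+\nu\,y\otimes y$ sends $\xi$ to the projection of $\bA\xi$, and its quadratic form equals $\varepsilon$ at $\gamma$. Since $\bA-\varepsilon\bE$ is definite, $\xi$ is not parallel to $\gamma$, and so these two properties identify the operator with $\mathbf C$. Finally $|P|$ fixes the length of $\xi$. All these steps are analytic.

For the last assertion, take the Veselova system with tensor $\bB+\kappa\bE$ on the level where its own integral $\kappa$ has the opposite value. The two frames then have the same trajectories, and the body components of a space-fixed frame determine the rotation of the body. $\square$

\begin{exam}
At zero area integral $\kappa=-d$. So such a ball rotates exactly like a Veselova body with the \emph{same} tensor $\bI$, subject to a constraint $(\omega,\gamma)=b\ne0$. Conversely, every Veselova motion with $b\ne0$ and $P\ne0$ arises in this way from a ball with a suitable $d$.
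\end{exam}

\section{Classification on the whole phase space}
Computing the off-diagonal entry of $\mathbf C$ in terms of $\alpha$ gives
\begin{equation}\label{b}
b=\pm\,p\,|P|\sqrt{|\varepsilon-\nu|},
\end{equation}
with a sign that is constant on the connected manifold $\mathcal M\setminus\Sigma$. Let $\mathcal M_b$ be a level of $b$. For $b\ne0$, formula (\ref{b}) shows that $(z,p)$ identifies $\mathcal M_b\setminus\Sigma$ with the product of $SO(3)$ and an open half-line. Thus both $\mathcal M\setminus\Sigma$ and $\mathcal M_b\setminus\Sigma$ are families in the sense of Proposition \ref{p-inv}.

\begin{prop}\label{p-rigid}
Consider two systems, each a Chaplygin ball or a generalized Veselova system. Take either both on $\mathcal M$, or both on nonzero levels of their area integrals. They are topologically equivalent if and only if they are two balls with proportional $(\bI,d)$, or two Veselova systems with proportional $\bI$.
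\end{prop}
Proof: Proportional parameters give the same equations for $(\omega,\gamma)$. Scaling $\omega$ and changing the sign of $\gamma$ identify all nonzero levels. This proves sufficiency.

For necessity we first show that an equivalence preserves $\Sigma$. On $\Sigma$ we have
\[
\xi=\sigma\gamma,\qquad b=\sigma\bigl((\bA\gamma,\gamma)-\varepsilon\bigr),\qquad H=-b\sigma,\qquad\dot\gamma=\sigma\,\gamma\times\bA\gamma .
\]
For $\sigma\ne0$ the integrals fix $\sigma$ and $(\bA\gamma,\gamma)$, and the motion is the Euler flow on a sphere. Its closed trajectories are isolated components of joint levels of $|P|,b,H$, so they are stable. They are dense in $\Sigma$, and the closure of each connected component of their union contains a separatrix.

Outside $\Sigma$ the stable closed trajectories fill the four sets of Proposition \ref{p-inv}. On them $\xi$ is parallel to a principal axis, so their limit points in $\Sigma$ are equilibria. Consider now the union of all stable closed trajectories, and select the components whose closure contains a trajectory that is neither closed nor an equilibrium. We have shown that $\Sigma$ is the closure of the selected components. This description is topological, so $\Sigma$ is preserved. By Proposition \ref{p-inv}, the function $\theta$ is preserved as well.

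Next we compute $\theta$. For both flows in Proposition \ref{p-red}, a translation of $v$ turns (\ref{tau}) into the same integral with the eigenvalues of $\bB$ in place of $I_1,I_2,I_3$ and with the weight
\[
w(v)=\frac1{\sqrt{v(v+\kappa)}},
\]
which is read as $v^{-1/2}$ at $\kappa=\infty$. Denote the result by $\tau_k(\bB,\kappa)$. For $v<q$ the ratio $w(v)/w(q)$ decreases strictly in $\kappa$. Hence $\tau_1(\bB,\kappa)$ and $\tau_3(\bB,\kappa)$ decrease strictly in $\kappa$. At $\kappa=0$ they equal $\tau_1^E(\bB)$ and $\tau_3^E(\bB)$.

The values of $\theta$ below and above $1$ therefore form two intervals. Each has an \emph{Euler end}, corresponding to $\kappa\to0$, and this end can be recognized topologically:
\begin{itemize}
\item On $\mathcal M$ the parameter $\kappa$ runs over the half-open interval (\ref{kappa}). The Euler end is the one that is not attained.
\item On $\mathcal M_b$ it runs over the interior of (\ref{kappa}). By (\ref{b}), $\kappa\to0$ exactly when $|P|\to0$. Since $\{|P|\le1\}$ is compact in $\mathcal M_b$, each of the four sets has limit points in $\Sigma$. The Euler end is the limit of $\theta$ at these points.
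\end{itemize}

It follows that $\tau_1^E(\bB)$ and $\tau_3^E(\bB)$ are invariants. By Proposition \ref{p-par} at $d=0$, they determine $\bB$ up to a factor, and we may assume that the two systems have the same $\bB$. The opposite end of the interval of values above $1$ is then also an invariant. It equals $1+\tau_3(\bB,-d)$ for a ball and $1+\tau_3(\bB,\infty)$ for a Veselova system. By strict monotonicity in $\kappa$, the systems are of the same kind, and for two balls the values of $d$ agree. $\square$

Thus the common Poisson bracket and Lagrangian foliation found in \cite{ts12} do not yield a trajectory equivalence of the two triaxial systems, for any relation between their parameters. What holds instead is the topological equivalence on energy surfaces with zero area integral, and the exact correspondence of Proposition \ref{p-red}, in which the inertia tensor varies with a first integral.

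\end{document}
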